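\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\Q{{\mathcal Q}}
\def\re{\mathop{\mathrm{Re}}}
\def\eps{\varepsilon}

\begin{document}

\title{Two circles through each point:\\ all dimensions, no smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$ we classify the surfaces in $\R^n$ that contain two transversal circular arcs through each point. The surface is only assumed to be a connected topological manifold, and the arcs may depend on the point arbitrarily. Up to M\"obius transformations, such a surface lies in one of the following:

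- a Darboux cyclide in $\R^3$;

- the set $\{(\alpha(s)\beta(t),\gamma(s)+\delta(t))\}\subset\H\times\R^4$, where $\alpha,\beta,\gamma,\delta$ are uniformly traversed circles and $\H$ denotes the quaternions;

- a Lorentzian analogue of this set, projected from a hyperboloid or a light cone.

This extends the theorem of Skopenkov and Krasauskas on analytic surfaces in $\R^3$. We also answer their curved chessboard problem in the negative, and prove a positive version for a larger grid of explicit size.

\smallskip
\noindent{\bf Keywords}: M\"obius geometry, circle, quaternion, triod, incidence

\noindent{\bf 2020 MSC}: 51B10, 14J26, 53A05, 52C35
\end{abstract}

\section{Introduction}

Which surfaces contain two circles through each of their points? Skopenkov and Krasauskas \cite[Main Theorem 1.1]{SK} answered this for analytic surfaces in $\R^3$ with two transversal arcs depending analytically on the point. Up to M\"obius transformations, every such surface is a subset of
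\begin{itemize}
\item[(E)] a sum $\{p+q:p\in\alpha,q\in\beta\}$ of two circles in $\R^3$; or
\item[(C)] the stereographic projection of a product $\{pq:p\in\alpha,q\in\beta\}$ of two circles in the sphere $S^3$ of unit quaternions; or
\item[(D)] a \emph{Darboux cyclide} $F(x,y,z,x^2+y^2+z^2)=0$, where $\deg F\le2$ and the left-hand side is not identically zero.
\end{itemize}
The question itself mentions neither the dimension nor analyticity. We remove both restrictions.

\begin{mainthm}\label{main}
Suppose that each point of a surface in $\R^n$ is an interior point of two circular arcs which lie in the surface and have distinct tangents at this point. Then the surface is M\"obius equivalent to a subset of (D) or of one of the following sets:
\begin{itemize}
\item[(P)] the set $\{(\alpha(s)\beta(t),\,\gamma(s)+\delta(t)):s,t\in\R\}\subset\H\times\R^4=\R^8$, where $\alpha,\beta$ are circular motions in $\H$ and $\gamma,\delta$ are circular motions in $\R^4$;
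\item[(H)] the closure of the set $\{(x_1,\dots,x_7)/(x_8+\rho):s,t\in\R\}\subset\R^7$, where
$$x=(\alpha(s)\beta(t)+c,\,\gamma(s)+\delta(t))\in\H\times\R^{3,1},$$
$\alpha,\beta$ are circular motions in $\H$, $\gamma,\delta$ are circular motions in $\R^{3,1}$, and $c\in\H$, $\rho\ge0$ are constants such that $x\cdot x=-\rho^2$ and $x_8\ge0$ for all $s,t$.
\end{itemize}
\end{mainthm}

A \emph{surface in $\R^n$} is any subset homeomorphic to a connected $2$-manifold without boundary. Line segments count as circular arcs. A \emph{circular motion} is a map $s\mapsto o+a\cos s+b\sin s$ with $a\cdot a=b\cdot b$ and $a\cdot b=0$; it may be constant. On $\H\times\R^{3,1}$ we have $x\cdot x=x_1^2+\dots+x_7^2-x_8^2$. Two sets are \emph{M\"obius equivalent} if a composition of inversions of some ambient space $\R^N\cup\{\infty\}$ takes one to the other.

Conversely, every curve $s=\mathrm{const}$ or $t=\mathrm{const}$ in (P) or (H) is a circle or a point, because multiplication by a nonzero quaternion is a similarity. The condition in (H) is generically just one inequality. Indeed, $x\cdot x$ is a trigonometric polynomial of degree at most $1$ in each of $s,t$. So if $1,x_1,\dots,x_8$ are linearly independent, then a unique translation of $x$ makes $x\cdot x$ constant, and the constant has to be nonpositive.

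Type (H) cannot be omitted (Example~\ref{ex-H}). Neither can transversality: a surface glued from zones of three distinct spheres along disjoint circles contains two different arcs through each point, and is not on the list.

\begin{cor}\label{cor3}
For $n=3$, each surface as in Theorem~\ref{main} is M\"obius equivalent to a subset of (C), (D), or (E).
\end{cor}

The \emph{curved chessboard problem} \cite[\S5]{SK} proposes a finite form of the classification. Given two collections of $9$ disjoint circular arcs, with each arc of the first meeting each arc of the second, must they lie in (C), (D), or (E)? The answer is no. Call $N$ red and $N$ blue circles in $\R^3$ an \emph{$N$-net} if circles of the same color are disjoint and each red circle meets each blue one. Call the Zariski closure of a M\"obius image of (C), (D), or (E) a \emph{standard surface}.

\begin{thm}\label{nets}
(a) There is a $10$-net in which no $9$ red and $9$ blue circles lie on one standard surface.

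(b) For $N\ge325$, each $N$-net lies on a standard surface.
\end{thm}

The net in (a) is a small perturbation of a coordinate grid on a smooth patch, so its arcs form a chessboard in the everyday sense too. We do not know the optimal bound in (b).

\subsection*{Background}

Surfaces with two conics through each point were classified by Schicho \cite{Sch}. Nilov and Skopenkov \cite{NS} treated surfaces in $\R^3$ with a line and a circle through each point. In $\R^4$, a quaternionic parametrization is given in \cite[Corollary 5.1]{SK}. Koll\'ar \cite{Ko} described the surfaces with infinitely many circles through each point. In arbitrary dimension, Lubbes \cite{Lu} found the possible degrees, embedding dimensions, numbers of circles and smooth models of algebraic surfaces covered by two pencils of circles. These surfaces are projections of known complex surfaces; Theorem~\ref{main} gives explicit normal forms for them in M\"obius geometry. Recently Frischauf, Lubbes and Schr\"ocker \cite{FLS} reproved and refined the classification in $\R^3$, for algebraic surfaces.

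On the side of regularity, Kataoka and Takeuchi \cite{KT} proved analyticity of generic $C^5$ germs in $\R^3$ carrying continuous families of arcs. As noted in \cite[\S5]{SK}, a theorem of Guth and Zahl \cite{GZ} places each sufficiently large grid of arcs in $\R^3$ on a surface with two circles through each point; no explicit size is given there.

\subsection*{Plan of the proof}

We may assume $n\ge3$. Equip $V=\R^n\oplus\R^2$ with the Lorentzian form $\langle(x,p,q),(x,p,q)\rangle=|x|^2-pq$, extended bilinearly to the complexification. Let $\Q\subset P^{n+1}$ be the complex quadric $\langle X,X\rangle=0$. Its real points form $\R^n\cup\{\infty\}$: the point $x$ is represented by $\hat x=(x,1,|x|^2)$, and $\infty$ by $(0,0,1)$. We have
\begin{equation}\label{dist}
\langle\hat x,\hat y\rangle=-\tfrac12|x-y|^2,
\end{equation}
and M\"obius transformations are induced by the linear isometries of $V$.

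A \emph{conic} is a smooth section of $\Q$ by a plane not contained in $\Q$. Conics form an open subset $\mathcal C$ of a Grassmannian. We identify a circle with its complexification. A \emph{family} is an irreducible closed subvariety of $\mathcal C$ of positive dimension. It is \emph{real} if circles are Zariski dense in it. A \emph{base point} of a family is a point of all its members. There are at most two, since three points determine a conic. Two families, possibly equal, are \emph{linked} if a general member of the first meets a general member of the second at a point that is a base point of neither.

A rational map $P^1\times P^1\dashrightarrow\Q$ is \emph{biquadratic} if it is given by a vector $X(u,v)$ of coprime polynomials of degree at most $2$ in each variable. The proof has three parts.

\begin{thm}\label{param}
The members of two linked families lie on an irreducible surface $S\subset\Q$ of degree at most $8$, such that
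\begin{itemize}
\item[(i)] $\deg S\le4$ and $S$ spans at most $P^4$; or
\item[(ii)] there is a birational biquadratic map $P^1\times P^1\dashrightarrow S$.
\end{itemize}
If the families are real, then $S$ is real and the map in (ii) can be chosen real.
\end{thm}

This is essentially known \cite{Sch,SK,Lu}. We include a short proof of the exact form we need. Call an irreducible real surface $S\subset\Q$ \emph{admissible} if it contains a circle and satisfies (i), or satisfies (ii) with a real map.

\begin{thm}\label{regular}
Each surface as in Theorem~\ref{main} lies in a single admissible surface.
\end{thm}

\begin{thm}\label{normal}
If a real biquadratic map $X$ has $2$-dimensional image, then the closure of $X(\R^2)$ in $\R^n\cup\{\infty\}$ is M\"obius equivalent to a subset of (D), (P), or (H).
\end{thm}

\subsection*{Main tools}

The factorization of quaternionic polynomials used in \cite{SK} is tied to dimension $4$, so we work with inner products instead. For at least one value of $v$, the curve $X(\cdot,v)$ spans a totally isotropic subspace, and likewise for $u$. In the main case this gives two pairs of complex conjugate curves, and we study the span of all four. For surfaces in $S^3$ this span is the hyperplane used in \cite{FLS}, where it is also remarked that a coordinate lemma of that paper holds in any dimension. We show that the span always splits into a part carrying a quaternion product and a part carrying a sum. Its signature decides between (P) and (H).

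Smoothness is replaced by Moore's theorem \cite{Mo} that the plane does not contain uncountably many disjoint triods. It forces many of the arcs to meet, and then their Zariski closures are linked families.

\subsection*{Organization of the paper}

Sections \ref{s-class}, \ref{s-param}, \ref{s-reg}, \ref{s-inc} contain the proofs of Theorems \ref{normal}, \ref{param}, \ref{regular}, \ref{nets}, in this order. Section~\ref{s-concl} assembles the main theorem. The classification of \cite{SK} is used only for Corollary~\ref{cor3} and Theorem~\ref{nets}(b). Standard facts on algebraic surfaces can be found in \cite[Chapter V]{Ha} and \cite{Be}.

\section{Classification results}\label{s-class}

In this section we prove Theorem~\ref{normal}. Recall that a subspace of $V$ is either nondegenerate Lorentzian or positive semidefinite, and that orthogonal real null vectors are proportional.

\begin{lem}\label{gram}
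Suppose two collections of real null vectors in Lorentzian spaces have the same pairwise inner products, not all zero. Then the point sets they represent are M\"obius equivalent.
\end{lem}

\begin{proof}
Both spans are Lorentzian, hence nondegenerate. So the correspondence extends to a linear isometry of the spans. By Witt's theorem it extends to a common ambient space.
\end{proof}

Let $X$ be as in Theorem~\ref{normal}. It has degree exactly $2$ in each variable, since otherwise the real parameter curves in one direction would span totally isotropic subspaces and be points. So, viewed as a form of bidegree $(2,2)$ on $P^1\times P^1$, it has finitely many zeros.

Write $X=X_0(v)+X_1(v)u+X_2(v)u^2$ and $A(v)=\langle X_1,X_1\rangle$. The identity $\langle X,X\rangle=0$ gives $\langle X_0,X_2\rangle=-A/2$, and the remaining products $\langle X_k,X_l\rangle$ vanish. Hence
\begin{equation}\label{A}
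\langle X(u,v),X(u',v)\rangle=-\tfrac12A(v)(u-u')^2.
\end{equation}
We regard $A$ as a binary quartic form. Its roots are the values of $v$ for which $X(\cdot,v)$ spans a totally isotropic subspace. It is nonzero because the image is $2$-dimensional. Define $B(u)$ symmetrically.

\begin{lem}\label{realroots}
If all roots of $A$ are real, or all roots of $B$ are real, then the closure of $X(\R^2)$ is M\"obius equivalent to a subset of (D).
\end{lem}

\begin{proof}
Suppose this holds for $A$, and move a root to $v=\infty$. The coefficient of $v^2$ in $X$ then spans a real null line. After a M\"obius transformation it equals $h(u)(0,0,1)$ with $h\ne0$. So $X=(Y,D,N)$, where $Y$ and $D$ have degree at most $1$ in $v$. The coefficient of $v^3$ in $|Y|^2=DN$ shows that $D$ does not depend on $v$. Also $D\ne0$, since the image is not a point. Thus $\phi=Y/D$ has degree at most $1$ in $v$, and by \eqref{dist} and \eqref{A},
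$$D(u)D(u')\,|\phi(u,v)-\phi(u',v)|^2=A(v)(u-u')^2.$$
If $A(v_0)=0$ for some $v_0\in\R$, then $\phi(\cdot,v_0)$ is constant, and $\phi$ parametrizes a cone. Otherwise the polynomial $A$ is constant. Then the coefficient of $v$ in $\phi$ does not depend on $u$, and $\phi$ parametrizes a cylinder. The base of the cone or cylinder is a curve $v=\mathrm{const}$, which is a circle or a line. So the image lies in a plane or in a quadric of a $3$-dimensional space. Inverting at a point outside it gives a compact set (D).
\end{proof}

From now on $z=e^{is}$, $w=e^{it}$.

\begin{lem}\label{split}
Let $E$ be a Euclidean or Lorentzian space spanned by the real and imaginary parts of complex vectors $p,q,r_1,r_2$. Suppose that $\mathrm{span}(p,r_1,r_2)$ and $\mathrm{span}(q,r_1,\bar r_2)$ are totally isotropic. Then $E$ embeds isometrically in $\H\times\R^4$ or $\H\times\R^{3,1}$, respectively, so that
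$$2\re(pz+qw+r_1zw+r_2z\bar w)=(\alpha(s)\beta(t)+c,\ \gamma(s)+\delta(t))$$
for some circular motions $\alpha,\beta,\gamma,\delta$ and some $c\in\H$.
\end{lem}

\begin{proof}
The real and imaginary parts of $r_k$ are orthogonal and have equal squares. These squares cannot be negative. If they vanish, then $r_k$ is a complex multiple of a real null vector. If $r_k\neq 0$, this real vector is orthogonal to $p,q,r_1,r_2$ and their conjugates, contradicting the nondegeneracy of $E$. So the real span $U_k$ of the two parts is zero or a Euclidean plane. Since $r_1$ is orthogonal to $r_2$ and $\bar r_2$, we have $U_1\perp U_2$. Put $U=U_1\oplus U_2$.

Since $p\perp r_1,r_2$ and $q\perp r_1,\bar r_2$, we can write
$$p=\lambda_1r_1+\lambda_2r_2+p',\qquad q=\mu_1r_1+\bar\mu_2\bar r_2+q',\qquad p',q'\perp U.$$
The vectors $p',q'$ are isotropic. So $\gamma=2\re(p'z)$ and $\delta=2\re(q'w)$ are circular motions. They span $U^\perp$, which therefore has dimension at most $4$ and embeds in $\R^4$ or $\R^{3,1}$.

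Put $\kappa_k=|2\re r_k|$. The map $2\re(\zeta_1r_1+\zeta_2r_2)\mapsto\kappa_1\zeta_1+\kappa_2\zeta_2j$ is an isometric embedding $U\to\H$. As $jw=\bar wj$, it takes the $U$-component of our expression to
$$\kappa_1(zw+\lambda_1z+\mu_1w)+\kappa_2(z\bar w+\lambda_2z+\mu_2\bar w)j=zRw+zK+Mw,$$
where $R=\kappa_1+\kappa_2j$, $K=\kappa_1\lambda_1+\kappa_2\lambda_2j$, $M=\kappa_1\mu_1+\kappa_2\mu_2j$. If $R=0$, this vanishes. Otherwise it equals $(z+MR^{-1})(Rw+K)-MR^{-1}K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
By Lemma~\ref{realroots} we may assume that $A$ and $B$ both have nonreal roots. By real projective changes of $u$ and $v$, make $\pm i$ roots of both. Substitute $u=\tan\frac s2$, $v=\tan\frac t2$ and divide $X$ by $(1+u^2)(1+v^2)$. We obtain
$$X=e+2\re(pz+qw+r_1zw+r_2z\bar w)$$
with real $e$ and complex $p,q,r_1,r_2$. The values $u=\pm i$ correspond to $z=0,\infty$. So the coefficient $p+r_1w+r_2\bar w$ of $z$ spans a totally isotropic subspace. So does the coefficient $q+r_1z+\bar r_2\bar z$ of $w$. Let $L\subset V$ be spanned by the real and imaginary parts of $p,q,r_1,r_2$.

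\emph{Case 1: $L$ is positive semidefinite.} Let $x(s,t)$ be the image of $X-e$ in the Euclidean quotient of $L$ by its radical. For any two values $X,X'$ of our map,
$$\langle X,X'\rangle=-\tfrac12\langle X-X',X-X'\rangle=-\tfrac12|x-x'|^2=\langle\hat x,\hat x'\rangle.$$
By Lemmas~\ref{gram} and~\ref{split}, the image is M\"obius equivalent to a set (P), which is compact.

\emph{Case 2: $L$ is Lorentzian.} Let $x(s,t)$ be the orthogonal projection of $X$ to $L$. Then $X-x$ is a constant vector of the Euclidean space $L^\perp$; let $\rho$ be its length. We have $x\cdot x=-\rho^2$. By Lemma~\ref{split}, $x$ has the form required in (H), after absorbing the projection of $e$ into $c$ and $\gamma$. The coordinate $x_8$ vanishes only at the finitely many zeros of $X$, so we may assume $x_8\ge0$. The vectors $(x_1,\dots,x_7,\,x_8+\rho,\,x_8-\rho)$ have the same inner products as the vectors $X$, and represent the points $(x_1,\dots,x_7)/(x_8+\rho)$. It remains to apply Lemma~\ref{gram}.
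\end{proof}

\begin{exmp}\label{ex-H}
There is a surface of type (H) that is not M\"obius equivalent to a subset of (D) or (P).
\end{exmp}

\begin{proof}
For $\sigma>1$, take a basis $e_1,\dots,e_4$ of $\R^{3,1}$ with $e_k\cdot e_k=1$, $e_1\cdot e_3=\sigma$, $e_2\cdot e_4=\frac12$, and all other products zero. The first vector $e^1$ of the dual basis has square $1/(1-\sigma^2)$. Put
$$y=\bigl(z(w+1+(\bar w-1)j),\ e_1\cos s+e_2\sin s+e_3\cos t+e_4\sin t\bigr),\quad o=\tfrac12\bigl(\sigma-\tfrac12+(\sigma+\tfrac12)j,\ e^1\bigr).$$
Then $y\cdot y=6+2\sigma\cos s\cos t+\sin s\sin t=6+2\,o\cdot y$. So $x=y-o$ has the constant square $6+o\cdot o$, which is negative for $\sigma$ close to $1$. This gives a set (H).

The functions $1,x_1,\dots,x_8$ are linearly independent. So $X=(x,\rho)$ is the embedding of $P^1\times P^1$ in $P^8$ by all forms of bidegree $(2,2)$. This excludes (D). The radii of the parameter circles of $x$ are constant, so $A$ and $B$ are multiples of $(1+v^2)^2$ and $(1+u^2)^2$. Hence exactly four parameter curves span totally isotropic subspaces, and together they span the Lorentzian space $L$.

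Suppose the surface lies in a M\"obius image of a set (P), given by $x'(s,t)$. Then $\hat x'$ is biquadratic and its image spans $P^8$. So it differs from $X$ by an automorphism of $P^1\times P^1$ and an isometry, up to a scalar. For $\hat x'$, the squared radii of the parameter circles are trigonometric polynomials of degree at most $1$. Hence the four curves $u=\pm i$, $v=\pm i$ span totally isotropic subspaces. But they lie in the semidefinite hyperplane $\infty^\perp$, a contradiction.
\end{proof}

\section{Parametrization results}\label{s-param}

In this section we prove Theorem~\ref{param} and record its consequence in dimension $3$.

\begin{proof}[Proof of Theorem~\ref{param}]
Let $A$ and $B$ be the families.

\emph{Step 1: the surface.} Take an irreducible curve $B_1\subset B$ through sufficiently many general members. Then $B_1$ has the same base points as $B$ and is linked with $A$. Its members sweep out an irreducible surface; let $S$ be its closure. A point that is not a base point lies on finitely many members of $B_1$. So a general member of $A$ has infinitely many points in $S$, and therefore all members of $A$ lie in $S$. By symmetry, all members of $B$ lie in one irreducible surface, which must be $S$. If $A$ is real, then circles are dense in $S$, so $S$ is real.

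\emph{Step 2: divisor classes.} Take a desingularization $Y\to S$ that is an isomorphism over the smooth points, and is real if $S$ is. Let $h$ be the pullback of the hyperplane class. Let $f$ and $g$ be the numerical classes of the strict transforms of general members of $A$ and $B$. These transforms are smooth rational curves that move. Hence
$$h^2=\deg S,\qquad h\cdot f=h\cdot g=2,\qquad f^2,g^2\ge0.$$
A general $\alpha\in A$ contains finitely many singular points of $S$. A general $\beta\in B$ avoids those that are not its base points. So $\alpha$ and $\beta$ meet at a smooth point $P$ that is a base point of neither family, and $f\cdot g\ge1$.

The Albanese map of $Y$ is constant on rational curves. So it is constant on $\alpha$ and on all the curves $\beta$ meeting it, hence on $Y$. Thus $H^1(Y,\mathcal O)=0$, and the strict transforms of general members of one family are linearly equivalent.

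\emph{Step 3: the case $f\cdot g=1$.} Besides $\alpha,\beta$, take general $\alpha'\in A$, $\beta'\in B$. Let $u,v$ be rational functions on $Y$ with divisors $\alpha-\alpha'$ and $\beta-\beta'$. If the families are real, choose all four conics to be circles and both functions to be real.

The function $u$ vanishes at $P$ but not identically on $\beta$. So $u$ is nonconstant on $\beta$, while $v$ vanishes there. Hence $u,v$ are algebraically independent. Since $f\cdot g=1$, the map $(u,v)\colon Y\dashrightarrow P^1\times P^1$ is birational. Write its inverse, composed with $Y\to S$, by coprime polynomials. Their degree in $u$ is the degree of the image of a general curve $v=\mathrm{const}$, which is at most $h\cdot g=2$. The same holds for the degree in $v$. This gives (ii), and $\deg S\le8$.

\emph{Step 4: the case $f\cdot g\ge2$.} Now $(f+g)^2\ge4$. The Hodge index theorem gives $h^2\,(f+g)^2\le16$, so $\deg S\le4$. Thus $S$ spans at most $P^5$, and if it spans $P^5$, then $\deg S=4$. In that case equality holds, so $h\equiv f+g$ and $f^2=g^2=0$. By adjunction $K_Y\cdot h=-4$, and a general hyperplane section has geometric genus $1$. But a curve of degree $4$ spanning $P^4$ is rational. This contradiction proves (i).
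\end{proof}

By Klein's theorem \cite[Exercise II.6.5]{Ha}, an irreducible surface of degree $d$ on a smooth $3$-dimensional quadric is cut out by a form of degree $d/2$. An admissible surface satisfying (i) lies in a $3$-sphere, so its real points lie in a M\"obius image of (D).

\begin{lem}\label{dim3}
Let $n=3$ and let $S$ be admissible with $\deg S>4$. Then $S$ is the Zariski closure of a M\"obius image of (C) or (E), and the natural parametrization of this set is birational.
\end{lem}

\begin{proof}
We may assume $\infty\notin S$. Under the map in (ii), a small general real square goes to an analytic surface with two transversal circles through each point, depending on it analytically. By the theorem of \cite{SK} quoted in the introduction, this piece lies in a M\"obius image of (C), (D), or (E). The degree excludes (D). The sets (C) and (E) have real biquadratic parametrizations. The degree of such a map times $\deg S$ is at most $8$, so the map is birational.
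\end{proof}

\section{Regularity results}\label{s-reg}

In this section we prove Theorem~\ref{regular}. Throughout, $\Phi$ is a surface as in Theorem~\ref{main}. A \emph{triod} is a union of three topological arcs, its \emph{legs}, which have a common endpoint, its \emph{center}, and are otherwise disjoint. We need Moore's theorem \cite{Mo} in a form with numbered legs. The usual argument proves it.

\begin{lem}\label{triod}
Suppose $\Phi$ contains uncountably many triods with distinct centers, with the legs of each numbered $1,2,3$. Then two legs of different triods, with different numbers, intersect.
\end{lem}

\begin{proof}
Shortening the legs and discarding some triods, assume that all of them lie in one chart $\R^2$. For each triod choose disjoint open discs $D_1,D_2,D_3$ from a countable base, so that $D_k$ meets the $k$-th leg and no other. Some three triods, with centers $p_1,p_2,p_3$, have the same discs.

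Let $E_k$ be the union of $D_k$ and their three $k$-th legs, with the centers removed. If the lemma fails, then the sets $E_k$ are pairwise disjoint. Each is path connected and is joined to each $p_i$ by a leg. So each $E_k\cup\{p_1,p_2,p_3\}$ contains a triod with outer endpoints $p_1,p_2,p_3$. These three triods form a planar embedding of $K_{3,3}$, which is impossible.
\end{proof}

\begin{lem}\label{cover}
The surface $\Phi$ is covered by countably many admissible surfaces.
\end{lem}

\begin{proof}
Call a subset of $\Phi$ \emph{small} if it can be covered in this way. Countable unions of small sets are small. Subsets of circles are small, because $2$-spheres are admissible. For each $p\in\Phi$ fix two arcs as in Theorem~\ref{main}, and let $c_p\in\mathcal C\times\mathcal C$ be the pair of their circles. For $Z\subset\mathcal C\times\mathcal C$ put $T(Z)=\{p:c_p\in Z\}$.

Suppose $\Phi$ is not small. Take a minimal Zariski closed $Z$ such that $T(Z)$ is not small. Then $Z$ is irreducible, and the pairs $c_p$ it contains are dense in it. Let $A,B$ be the closures of its two projections. Neither is a point, since $T(Z)$ does not lie in a circle. So they are real families. If one of the pairs $(A,A)$, $(A,B)$, $(B,B)$ is linked, then $T(Z)$ is small by Theorem~\ref{param}. So none is linked.

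Consider the pairs $(c,c')\in Z\times Z$ for which a conic of $c$ meets a conic of $c'$ outside the base points of $A$ and $B$. They form a constructible set that is not dense, so its closure $R$ is a proper subset. The fiber $R_c=\{c':(c,c')\in R\}$ is a proper subset of $Z$ for all $c$ outside a proper closed $Z_0\subset Z$.

Remove $T(Z_0)$ and the base points from $T(Z)$. The remaining set $T$ is not small. At each $p\in T$ form a triod from pieces of the two arcs, so short that it avoids the base points. The centers of the triods meeting it lie in the small set $T(R_{c_p})$. Hence a maximal collection of pairwise disjoint triods among these is uncountable. This contradicts Lemma~\ref{triod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Let $S_1,S_2,\dots$ be distinct admissible surfaces covering $\Phi$. Call a point of $\Phi$ \emph{regular} if some neighborhood of it in $\Phi$ lies in one $S_k$. An algebraic curve contains no open subset of $\Phi$, so this $k$ is unique and locally constant. As $\Phi$ is connected, it suffices to show that the closed set $Z$ of nonregular points is empty. Suppose it is not.

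\emph{Step 1: finding a seam.} By Baire's theorem there are an open disc $U\subset\Phi$ and a surface $S$ among the $S_k$ with $\emptyset\ne Z\cap U\subset S$. We have $U\not\subset S$, since $U$ meets $Z$. A point of $U\setminus S$ is regular, so it has a neighborhood in another surface $S'$ of the list. Let $G\neq\emptyset$ be the interior of $U\cap S'$ in $\Phi$. Let $\Gamma$ be the set of real points of $S\cap S'$. Outside a finite set, $\Gamma$ is a $1$-dimensional analytic manifold.

The boundary $K$ of $G$ in $U$ lies in $S'$. Its points are not regular, since a regular point adjacent to $G$ belongs to $G$. So $K\subset Z\cap\Gamma$. In particular:
\begin{equation}\label{conn}
\text{a connected subset of $U\setminus\Gamma$ that meets $G$ lies in $G$.}
\end{equation}
The set $G$ is not dense in $U$, since $U\not\subset S'$. So $K$ separates $U$. A $0$-dimensional set cannot separate a disc \cite[Theorem IV 4]{HW}. Therefore $K$ contains an open arc of the manifold part of $\Gamma$.

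By the Schoenflies theorem, there is an open disc $U'\subset U$ such that $\gamma=U'\cap\Gamma$ is a subarc of this arc and divides $U'$ into two open half-discs $D,D'$. By \eqref{conn} we may assume $D\subset G$. Taking $U'$ small, we also have smooth functions $F_1,\dots,F_{n-1}$, defined near $U'$ in $\R^n$, that vanish on $\gamma$ and have independent differentials there.

\emph{Step 2: arcs cross the seam.} At each $p\in\gamma$, one of the two given arcs is not tangent to $\gamma$. Some $F_k$ has nonzero derivative along it at $p$. Shorten this arc to an arc $\alpha_p\subset U'$ such that $F_k>0$ on one half of $\alpha_p\setminus\{p\}$ and $F_k<0$ on the other. Each half lies in $D$ or in $D'$.

Suppose that for uncountably many $p$ both halves lie in the same half-disc. We may assume that this half-disc and the index $k$ are the same for all these $p$. Take the two halves as the legs number $1$ and $2$ of a triod, according to the sign of $F_k$. Take a third leg going into the other half-disc. Legs of different triods with different numbers are then disjoint, contradicting Lemma~\ref{triod}. So for uncountably many $p$, one half of $\alpha_p$ lies in $D$ and the other in $D'$.

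\emph{Step 3: the seam is regular.} For each such $p$, the circle of $\alpha_p$ lies in $S'$, because $D\subset S'$. The half in $D'$ misses $\Gamma$, hence misses $S$, hence consists of regular points. Choose one of these points, $x_p$. It has a neighborhood in some $S_j$, and the circle of $\alpha_p$ lies in $S_j$ too. Uncountably many $p$ give the same $j$. They give infinitely many different circles, since a circle meets $\gamma$ non-tangentially at only countably many points. These circles lie in $S_j\cap S'$, so $S_j=S'$. Thus $x_p\in G$, and $D'\subset G$ by \eqref{conn}. So $U'\subset S'$, which contradicts $\gamma\subset Z$.
\end{proof}

\section{Incidence results}\label{s-inc}

In this section $n=3$ and we prove Theorem~\ref{nets}. The points where red circles meet blue ones are called \emph{nodes}. For (a) we perturb a net on the Bohemian dome
$$\Delta=\{(\sin s,\ \sin t,\ \cos s+\cos t)\}.$$

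Take $a,b\in(0,1)^5$ with ten distinct coordinates. For $i,j=1,\dots,5$ define red circles $\alpha_i^\pm$ and blue circles $\beta_j^\pm$ by
\begin{align*}
\alpha_i^\pm:&\quad x^2+y^2+z^2=2a_iz+2-2a_i^2-2T_i,&&y=\pm\bigl(\sqrt{U_i}+E_iz/(2\sqrt{U_i})\bigr),\\
\beta_j^\pm:&\quad x^2+y^2+z^2=2b_jz+2-2b_j^2-2T_j',&&x=\pm\bigl(\sqrt{U_j'}+E_j'z/(2\sqrt{U_j'})\bigr),
\end{align*}
where $U_i=1-a_i^2+u_i$ and $U_j'=1-b_j^2+u_j'$. If all $u,E,T,u',E',T'$ vanish, these are the circles $\cos t=a_i$ and $\cos s=b_j$ on $\Delta$, and they form a $10$-net. Circles of the same color remain disjoint under small perturbations.

We drop the indices, with the convention that a formula in $a,b$ denotes the $5\times5$ matrix of its values at $(a_i,b_j)$. The two spheres above meet in the plane $z=a+b+\tau$, where $\tau=(T-T')/(a-b)$. This determines $x$ and $y$. Substitute them into the half-sum of the equations of the spheres and multiply by $a-b$. We find that $\alpha_i^\pm$ meets $\beta_j^\pm$, for all choices of signs, if and only if
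\begin{equation}\label{meet}
\Lambda+(a-b)\Bigl((E+E')\tau+\tau^2+\Bigl(\frac{E^2}{4U}+\frac{E'^2}{4U'}\Bigr)(a+b+\tau)^2\Bigr)=0,
\end{equation}
where $\Lambda=(a-b)(u+u')+(a^2-b^2)(E+E')+2aT-2bT'$.

\begin{lem}\label{deform}
System \eqref{meet} has a solution depending analytically on a small parameter $\eps$, such that $u,E,T,u',E',T'$ vanish at $\eps=0$ and $\tau=-\eps/(ab)+O(\eps^2)$. Here $a,b$ depend on $\eps$ as well.
\end{lem}

\begin{proof}
Introduce $e,e'\in\R$ and a vector $\xi\in\R^{30}$ of second-order corrections. Put
$$(u,E,T;\,u',E',T')=\eps\bigl(-(e+e')a,\ e,\ 1/a;\ -(e+e')b,\ e',\ 1/b\bigr)+\eps^2\xi.$$
The linear map $\Lambda$ vanishes on the first term, and $\tau$ has the required form. So the left-hand side of \eqref{meet}, divided by $\eps^2$, is analytic. At $\eps=0$ it equals $\Omega=\Lambda\xi+\Theta$, where
$$\Theta=(a-b)\Bigl(-\frac{e+e'}{ab}+\frac1{a^2b^2}+\Bigl(\frac{e^2}{4(1-a^2)}+\frac{e'^2}{4(1-b^2)}\Bigr)(a+b)^2\Bigr).$$
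By the implicit function theorem, it suffices to find a zero of $\Omega(a,b,e,e',\xi)\in\R^{25}$ at which $d\Omega$ is surjective.

The image $W$ of $\Lambda$ is the sum of two spaces: the matrices whose rows are polynomials of degree at most $2$ in $b$, and those whose columns are such polynomials in $a$. Modulo $W$,
$$\Theta\equiv\frac1{ab^2}-\frac1{a^2b}-\frac{e^2b^3}{4(1-a^2)}+\frac{e'^2a^3}{4(1-b^2)}.$$
Let $[\phi]_a=\sum_i\phi(a_i)/\prod_{k\ne i}(a_i-a_k)$ be the fourth divided difference. It kills polynomials of degree at most $3$, and
$$[a^4]_a=1,\qquad[1/(a-\lambda)]_a=1/\textstyle\prod_i(a_i-\lambda).$$
The space $W$ is the common kernel of the four functionals $\ell_{kl}(\Theta)=[[a^kb^l\Theta]_a]_b$, where $k,l\in\{0,1\}$. Put $\pi(a)=\prod a_i$, $\sigma(a)=\sum1/a_i$, $\theta(a)=\sum\operatorname{artanh}a_i$. Then
$$\Bigl[\frac1a\Bigr]_a=\frac1{\pi(a)},\quad\Bigl[\frac1{a^2}\Bigr]_a=\frac{\sigma(a)}{\pi(a)},\quad m(a):=\Bigl[\frac1{1-a^2}\Bigr]_a>0,\quad\Bigl[\frac a{1-a^2}\Bigr]_a=m(a)\tanh\theta(a).$$
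With $\Pi=\pi(a)\pi(b)$, we get
\begin{gather*}
\ell_{00}(\Theta)=\frac{\sigma(b)-\sigma(a)}\Pi,\qquad\ell_{01}(\Theta)=\frac1\Pi-\frac{e^2m(a)}4,\qquad\ell_{10}(\Theta)=\frac{e'^2m(b)}4-\frac1\Pi,\\
\ell_{11}(\Theta)=\tfrac14\bigl(e'^2m(b)\tanh\theta(b)-e^2m(a)\tanh\theta(a)\bigr).
\end{gather*}
Invertible row operations turn the vanishing of these four functions into
\begin{equation}\label{obstr}
\sigma(a)=\sigma(b),\qquad\theta(a)=\theta(b),\qquad e^2m(a)=e'^2m(b)=4/\Pi.
\end{equation}

The columns $(-1/a_i^2,\ 1/(1-a_i^2))$ of the Jacobian matrix of $(\sigma,\theta)$ are pairwise independent. So the level set of $(\sigma,\theta)$ through any $a$ with distinct coordinates is a manifold near $a$, and it has a tangent vector with all coordinates nonzero. Moving slightly in this direction gives $b$ satisfying the first two equations, with all ten coordinates distinct. The last two equations then give real nonzero $e,e'$. Now $\Theta\in W$, so $\Omega=0$ for some $\xi$.

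At this zero, the derivative of $\Omega$ in $\xi$ has image $W$. Modulo $W$, the differential $d\Omega$ is the differential of the four functions $\ell_{kl}(\Theta)$. That is surjective, because the Jacobian of \eqref{obstr} with respect to $(a_1,a_2,e,e')$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nets}(a)]
Consider the $10$-nets given by Lemma~\ref{deform}. Suppose that, for a sequence of nonzero $\eps\to0$, some $9+9$ circles lie on a standard surface $S_\eps$. This surface is cut out on $\Q$ by a form $F_\eps$ of degree at most $4$, which we choose of minimal degree. A circle with $9$ points on $S_\eps$ lies in it, so $S_\eps$ contains the whole net.

Passing to a subsequence and normalizing, assume that $F_\eps\to F\ne0$ modulo the equation of $\Q$. The form $F$ vanishes on the limit net. Hence it vanishes on each circle $s=\mathrm{const}$ of $\Delta$, since this circle meets ten red circles.

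The parametrization $(\sin s,\sin t,\cos s+\cos t,1,2+2\cos s\cos t)$ of $\Delta$ has no complex base points. It is birational because $\cos s-\cos t=(y^2-x^2)/z$. So $\Delta$ has degree $8$, and $F$ is proportional to its equation $(x^2+y^2+z^2-2)^2-4(1-x^2)(1-y^2)$. At the nodes, the $z$-derivative of this expression is $8ab(a+b)\ne0$. Thus for small $\eps$ the surface $S_\eps$ has degree $8$ and is smooth at all nodes.

So $S_\eps$ comes from (C) or (E), and its biquadratic parametrization is birational and has no base points. This map is finite, hence an isomorphism over the smooth points. A curve of bidegree $(p,q)$ that is mapped birationally has an image of degree $2(p+q)$. Therefore the red circles are images of fibers of one projection of $P^1\times P^1$, and the blue circles are images of fibers of the other.

It follows that the blue circles establish a projective correspondence between any two conics $\alpha_i^+$ and $\alpha_k^+$. It commutes with the reflection $x\mapsto-x$ at ten nodes, hence everywhere. The function $z$ is a projective coordinate on the quotient of $\alpha_i^+$ by this reflection. So the cross-ratio of the four numbers
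$$z_{ij}=a_i+b_j-\eps/(a_ib_j)+O(\eps^2),\qquad j=1,\dots,4,$$
does not depend on $i$. But this cross-ratio equals
$$\frac{(b_1-b_3)(b_2-b_4)}{(b_1-b_4)(b_2-b_3)}\Bigl(1+\frac\eps{a_i}\Bigl(\frac1{b_1}-\frac1{b_2}\Bigr)\Bigl(\frac1{b_3}-\frac1{b_4}\Bigr)+O(\eps^2)\Bigr),$$
which depends on $i$ for small $\eps\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nets}(b)]
\emph{Step 1: linked families.} The planes in $P^4$ form a variety $\mathcal G\subset P^9$ of dimension $6$ and degree $5$. The intersection point of two planes is given by a vector $I$ bilinear in their Pl\"ucker coordinates, and $I=0$ if they share a line. So two conics have a complex common point if and only if $\langle I,I\rangle=0$. This condition is quadratic in each plane.

Let $\mathcal R$ be the intersection of $\mathcal G$ with all quadrics containing the red circles, viewed as points of $\mathcal G$. Define $\mathcal B$ likewise for the blue circles. Applying the quadratic condition in one argument and then in the other shows that each conic of $\mathcal R$ meets each conic of $\mathcal B$.

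By Bezout's theorem, intersecting an algebraic set with a quadric does not increase the sum of $2^{\dim Z}\deg Z$ over its components $Z$. So $\mathcal R$ and $\mathcal B$ each have at most $5\cdot2^6=320$ isolated points. Hence there are five red circles $\alpha_i$ belonging to families $A_i\subset\mathcal R$, and five blue circles $\beta_j$ belonging to families $B_j\subset\mathcal B$.

A red and a blue circle have no nonreal common point, since its conjugate and the node would give three common points. So a base point of $A_i$ lies on at most one blue circle, and a base point of $B_j$ on at most one red circle. Thus for all but at most $20$ of the $25$ pairs $(i,j)$, the circle $\beta_j$ avoids the base points of $A_i$, and $\alpha_i$ avoids those of $B_j$. For such a pair, $A_i$ and $B_j$ are linked. Let $S$ be the surface given by Theorem~\ref{param}. It is cut out by a form of degree at most $4$.

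All but at most two blue circles avoid the base points of $A_i$. They meet all members of $A_i$, so they lie in $S$. Then each red circle has more than $8$ points in $S$ and lies in $S$, and then so does each blue circle. Two distinct surfaces of this kind meet in degree at most $32$, so $S$ equals its conjugate. If $\deg S\le4$, then $S$ is a Darboux cyclide and we are done. Assume $\deg S\ge6$.

\emph{Step 2: reality.} The families found above might not be real, so we replace them. Resolve the base points of the map in (ii) by blow-ups, with multiplicities $m_k\ge1$. This gives a birational morphism $Y\to S$ with hyperplane class $h$. Since $6\le h^2=8-\sum m_k^2$, all $m_k$ equal $1$, and so $h=-K_Y$. In particular no $(-1)$-curve is contracted. Thus $Y$ is the minimal desingularization, and complex conjugation lifts to it.

The singular locus of $S$ is cut out by Jacobian minors of degree at most $4$. So it contains at most $16$ circles, and any other circle meets it in at most $8$ points. Hence some red and blue circles meet at a smooth point. Their strict transforms are real smooth rational curves $C$ with $K_Y\cdot C=-2$, so $C^2=0$. Each of them therefore moves in a real pencil without base points on $Y$. The real members near $C$ map to circles, and nearby members of the two pencils meet near the chosen smooth point. We obtain two linked real families. By Theorem~\ref{param}, $S$ is admissible, and by Lemma~\ref{dim3} it is standard.
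\end{proof}

\section{Conclusions and open problems}\label{s-concl}

\subsection*{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{regular}, the given surface $\Phi$ lies in an admissible surface $S$. If $S$ satisfies (i), then $\Phi$ lies in a M\"obius image of (D). Otherwise $S$ has a real birational biquadratic parametrization $X$. Its inverse is real, so all real points of $S$ outside an algebraic curve belong to $X(\R^2)$. This curve is nowhere dense in $\Phi$. Hence $\Phi$ lies in the closure of $X(\R^2)$, and Theorem~\ref{normal} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
If $\deg S\le4$, we get (D). Otherwise repeat the last argument with the birational parametrization from Lemma~\ref{dim3}. The sets (C) and (E) are closed in $\R^3$, so $\Phi$ lies in a M\"obius image of one of them, completed by $\infty$ if necessary.
\end{proof}

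\subsection*{Open problems}

\begin{problem}
Find the least $N$ such that each $N$-net lies on a standard surface. By Theorem~\ref{nets}, $11\le N\le325$. Find an explicit bound for grids of disjoint arcs whose circles are allowed to intersect.
\end{problem}

Bobenko asked whether $99$ incidences between ten red and ten blue circles force the last one \cite[\S5]{SK}. Theorem~\ref{nets}(a) shows that this cannot be proved by placing the circles on a standard surface, but does not settle it.

\begin{problem}
Find the least $n$ for which type (H) is needed in Theorem~\ref{main}. By Corollary~\ref{cor3} and Example~\ref{ex-H}, $4\le n\le7$.
\end{problem}

\end{document}
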